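\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\bdry}{bdry}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[Sharp radii in the union of closed balls problem]{Sharp pointwise and uniform radii in the union of closed balls problem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed set in $\mathbb R^n$ satisfying the interior $r$-sphere condition is a union of closed balls of radius $r/2$, and Nour recently showed that no larger radius works for all such sets when $n\geq3$. We construct a single compact connected set for which every larger radius fails, and we solve the corresponding pointwise problem in all dimensions. The largest radius of a contained ball that is guaranteed to cover a point at distance $d>0$ from the boundary is $\max\{d,(r^2-\sqrt3\,rd+d^2)^{1/2}\}$ in the plane and $\max\{d,\frac12(r^2+d^2)^{1/2}\}$ for $n\geq3$. More generally, we find the exact pointwise and uniform radii for sets having exterior cones of any prescribed half-aperture $\alpha$. In every dimension, the uniform radius equals $r$ if and only if $\alpha\geq\pi/6$.
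\end{abstract}
\maketitle

\section{Introduction and main results}

Let $n\geq2$ and $r>0$. A nonempty closed set $S\subset\mathbb R^n$ satisfies the \emph{interior $r$-sphere condition} if each of its boundary points belongs to a closed ball of radius $r$ contained in $S$. For $\rho>0$, let $S_\rho$ be the union of the closed balls of radius $\rho$ contained in $S$. Following \cite{Nour}, we define the \emph{covering radius} of $x\in S$ by
\[
R_{\max}(S,x)=\sup\bigl\{a>0:\ x\in\overline B(c;a)\subset S\ \text{for some }c\in\mathbb R^n\bigr\}.
\]
Since $S$ is closed, $S=S_\rho$ holds exactly when $R_{\max}(S,x)\geq\rho$ for all $x\in S$. The distance from $x$ to $\bdry S$ will be called the \emph{depth} of $x$.

In 2009, Nour, Stern, and Takche \cite{NST2009} observed that the interior $r$-sphere condition does not force $S=S_r$. They conjectured that it forces $S=S_\rho$ for some $\rho>0$, and confirmed this for wedged (epi-Lipschitz) sets with compact boundary. In 2011, they obtained $S=S_{r/2}$ in general \cite{NST2011JCA}, and proposed the \emph{strong version} of the conjecture, according to which $r/2$ can be replaced by $nr/(2\sqrt{n^2-1})$ \cite{NST2011DCDS}. Nour and Takche then gave the pointwise estimate
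\begin{equation}\label{eq:old}
R_{\max}(S,x)\geq\tfrac12\sqrt{r^2+d^2}
\end{equation}
for a point $x$ of depth $d$; see \cite[Remark~3.1]{NT2012} and \cite[Remark~3.4]{Nour}.

The strong version was settled in 2026. It holds in the plane, where Nour and Takche proved $S=S_{r/\sqrt3}$ \cite[Theorem~1.4]{NTplane}. It fails for $n\geq3$, where Nour constructed, for each $\varepsilon>0$, a compact set having a point with covering radius less than $(1/2+\varepsilon)r$ \cite[Theorem~1.1]{Nour}. His sets give equality in \eqref{eq:old} for $0<d\leq r/\sqrt{n^2-1}$, and for $0<d\leq r/\sqrt8$ if unbounded Cartesian products are allowed.

These results leave three questions. Is there one compact set that works for all $\varepsilon$? What is the best pointwise estimate at each depth, in particular in the plane? And since the complements of the known extremal sets have cusps, what is the optimal radius for wedged sets? We answer all three.

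Let $0\leq\alpha\leq\pi/2$. We say that $S$ satisfies the \emph{exterior $\alpha$-cone condition} if for every $p\in\bdry S$ there are a unit vector $w$ and a number $\eta>0$ such that $p+tv\notin S$ whenever $0<t<\eta$ and $v$ is a unit vector making an angle smaller than $\alpha$ with $w$. \emph{For $\alpha=0$ this is no restriction.} Let $\mathcal S_n(r,\alpha)$ be the class of nonempty closed proper subsets of $\mathbb R^n$ satisfying both the interior $r$-sphere condition and the exterior $\alpha$-cone condition. Put
\[
\delta_\alpha=\frac2{\sqrt3}\sin\Bigl(\alpha+\frac\pi6\Bigr)=\sin\alpha+\frac{\cos\alpha}{\sqrt3},
\qquad
\alpha_*=\arctan\frac1{3\sqrt3},
\]
and
\[
\Lambda_n(\alpha)=
\begin{cases}
\frac12\bigl(\sin^{2/3}\alpha+\cos^{2/3}\alpha\bigr)^{3/2},& n\geq3\text{ and }0\leq\alpha<\alpha_*,\\[2pt]
1,&\pi/6\leq\alpha\leq\pi/2,\\[2pt]
\delta_\alpha,&\text{otherwise}.
\end{cases}
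\]

\begin{theorem}\label{thm:main}
Let $n\geq2$, $r>0$, and $0\leq\alpha\leq\pi/2$. Every $S\in\mathcal S_n(r,\alpha)$ is a union of closed balls of radius $\Lambda_n(\alpha)r$, and there is a compact connected set $S\in\mathcal S_n(r,\alpha)$ with
\[
\inf_{x\in S}R_{\max}(S,x)=\Lambda_n(\alpha)r.
\]
Unless $n\geq3$ and $\alpha=0$, this set can be chosen star-shaped, with the infimum attained.

In particular, for every $n\geq3$ there is a compact connected set $S\subset\mathbb R^n$ satisfying the interior $r$-sphere condition such that $S=S_\rho$ if and only if $\rho\leq r/2$.
\end{theorem}

Theorem~\ref{thm:main} rests on an exact pointwise estimate. For $\alpha\geq\pi/6$ and $d\geq0$, put $\Phi_n(\alpha,d)=\max\{1,d\}$. For $0\leq\alpha<\pi/6$, we have $2\sin\alpha<\delta_\alpha<1$, and we put
\[
\Phi_n(\alpha,d)=
\begin{cases}
1,&0\leq d\leq2\sin\alpha,\\[3pt]
\sqrt{d^2-3d\delta_\alpha+3\delta_\alpha^2},&2\sin\alpha<d\leq\delta_\alpha,\ n=2,\\[3pt]
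\dfrac{d\sqrt{1-2d\sin\alpha+d^2}}{2(d-\sin\alpha)},&2\sin\alpha<d\leq\delta_\alpha,\ n\geq3,\\[8pt]
d,&d>\delta_\alpha.
\end{cases}
\]

\begin{theorem}\label{thm:pointwise}
Let $n\geq2$, $r>0$, $0\leq\alpha\leq\pi/2$, and $d\geq0$. If $S\in\mathcal S_n(r,\alpha)$ and $x\in S$ has depth $d$, then
\[
R_{\max}(S,x)\geq r\,\Phi_n(\alpha,d/r).
\]
For every choice of $n,r,\alpha,d$, equality holds for some compact star-shaped set $S\in\mathcal S_n(r,\alpha)$ and some point of depth $d$.
\end{theorem}

For $\alpha=0$ and $d>0$, the sharp bound is thus
\[
\begin{cases}
\max\bigl\{d,\sqrt{r^2-\sqrt3\,rd+d^2}\bigr\},&n=2,\\[3pt]
\max\bigl\{d,\tfrac12\sqrt{r^2+d^2}\bigr\},&n\geq3.
\end{cases}
\]
The first line contains the theorem of \cite{NTplane} and is strictly larger than $r/\sqrt3$ at every depth except $d=r/\sqrt3$. In the second line the inequality is known from \eqref{eq:old}, and the new assertion is its sharpness at all depths. For $\alpha>0$, the closest earlier estimate we know is that of Bramson, Burdzy, and Kendall \cite[Lemma~A.3]{BBK}. Under a uniform cone condition, it bounds the reach of $\cl(S^c)$ from below by the minimum of $r\sin\alpha$ and a constant related to that condition. Theorem~\ref{thm:main} shows that the full radius $r$ is recovered as soon as $\alpha=\pi/6$; see Remark~\ref{rem:lipschitz} for the consequences for Lipschitz domains.

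The proofs are self-contained, but several ideas come from earlier work. Locating a normal by crossing the boundary along a segment, and inscribing a ball in the union of two balls, both appear in \cite[proof of Theorem~1.2]{NT2024}. In the plane we follow \cite{NTplane} in producing three boundary points and estimating the angles of their triangle. We use two discs whose boundaries pass through the point to be covered, which is what allows its depth to enter. Our examples extend the simplex construction of \cite{NST2011DCDS,Nour} to other convex bodies and to balls that need not meet the central ball orthogonally.

By dilation, we may take $r=1$ from now on, and we write $\mathcal S_n(\alpha)$ for $\mathcal S_n(1,\alpha)$.

Sections~\ref{sec:lower} and~\ref{sec:plane} establish the lower bounds, first in any dimension and then in the plane. Section~\ref{sec:star} constructs the star-shaped examples and proves Theorem~\ref{thm:pointwise}. Section~\ref{sec:single} combines infinitely many of them into one compact set and proves Theorem~\ref{thm:main}.

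\section{The lower bound in arbitrary dimension}\label{sec:lower}

The Euclidean inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. Open and closed balls are written $B(x;a)$ and $\overline B(x;a)$, the unit sphere is $\mathbb S^{n-1}$, and $\co$ stands for the convex hull.

Fix $S\in\mathcal S_n(\alpha)$. For $p\in\bdry S$, let
\[
N(p)=\{\nu\in\mathbb S^{n-1}:\overline B(p+\nu;1)\subset S\}.
\]
This set is nonempty, and the map $N$ has closed graph because $S$ is closed. A unit vector $\zeta$ is an \emph{inner normal} at $p$ if $\overline B(p+t\zeta;t)\subset S$ for some $t>0$.

If $y\notin S$ and $\nu\in N(p)$, then $2\langle\nu,y-p\rangle<\|y-p\|^2$. Consequently,
\begin{equation}\label{eq:tangent}
\langle\nu,v\rangle\leq0\quad\text{for all }\nu\in N(p)
\end{equation}
whenever $v$ is a limit of vectors $(y_k-p)/\|y_k-p\|$ with $y_k\notin S$ and $y_k\to p$. For $\alpha>0$, this applies to every direction of the exterior cone at $p$, so each $\nu\in N(p)$ makes an angle at least $\pi/2+\alpha$ with the axis $w$ of the cone. Taking $w=0$ when $\alpha=0$, we have in all cases a vector $w$ such that
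\begin{equation}\label{eq:axis}
\|w\|\leq1\quad\text{and}\quad\langle\nu,w\rangle\leq-\sin\alpha\quad\text{for all }\nu\in N(p).
\end{equation}

\begin{lemma}\label{lem:normals}
Let $\zeta$ be an inner normal at $p\in\bdry S$.
\begin{enumerate}
\item[(i)] If $\langle v,\zeta\rangle\geq0$, then $\langle\nu,v\rangle\geq0$ for some $\nu\in N(p)$.
\item[(ii)] There is $\nu\in N(p)$ with $\langle\nu,\zeta\rangle\geq\sin\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\langle v,\zeta\rangle>0$. For small $t>0$ we have $p+tv\in\inte S$, so we can choose $y\notin S$ with $\|y-p\|<t$ and $y+tv\in S$. Let $b$ be the first point of $S$ on the segment from $y$ to $y+tv$. Then $b\in\bdry S$ and $b-\epsilon v\notin S$ for small $\epsilon>0$. By \eqref{eq:tangent}, every $\nu\in N(b)$ satisfies $\langle\nu,v\rangle\geq0$. As $t\downarrow0$ we have $b\to p$, and any cluster point of these vectors $\nu$ is as required. If $\langle v,\zeta\rangle=0$, apply this to $v+\epsilon\zeta$ and let $\epsilon\downarrow0$. This proves (i).

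With $w$ as in \eqref{eq:axis}, the vector $v=\zeta+w$ satisfies $\langle v,\zeta\rangle\geq0$. By (i), some $\nu\in N(p)$ has $\langle\nu,\zeta\rangle\geq-\langle\nu,w\rangle\geq\sin\alpha$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $x\in S$ have depth $d$. Then $R_{\max}(S,x)\geq d$. If $d\leq2\sin\alpha$, then $R_{\max}(S,x)\geq1$. If $2\sin\alpha<d<1$, then
\[
R_{\max}(S,x)\geq\frac{d\sqrt{1-2d\sin\alpha+d^2}}{2(d-\sin\alpha)}.
\]
\end{theorem}

\begin{proof}
The case $d=0$ is the sphere condition, so let $d>0$ and $x=0$. The first assertion holds because $\overline B(0;d)\subset S$. Choose $p\in\bdry S$ with $\|p\|=d$. Then $\zeta=-p/d$ is an inner normal at $p$, and Lemma~\ref{lem:normals} provides $\nu\in N(p)$ with $s:=\langle\nu,\zeta\rangle\geq\sin\alpha$. The point $c=p+\nu$ satisfies
\[
\overline B(c;1)\subset S\quad\text{and}\quad\|c\|^2=1-2ds+d^2.
\]
If $s\geq d/2$, this ball contains $0$, so $R_{\max}(S,0)\geq1$. This proves the second assertion.

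Now let $2\sin\alpha<d<1$. The function
\[
g(t)=\frac{d\sqrt{1-2dt+d^2}}{2(d-t)}=\frac d2\Bigl(\frac{1-d^2}{(d-t)^2}+\frac{2d}{d-t}\Bigr)^{1/2}
\]
increases on $[0,d/2]$, and $g(d/2)=1$. We must show that $R_{\max}(S,0)\geq g(\sin\alpha)$, and we may therefore assume $s<d/2$. Then $\lambda=d/(2(d-s))$ belongs to $(0,1)$, and for every $y$,
\[
(1-\lambda)\bigl(\|y\|^2-d^2\bigr)+\lambda\bigl(\|y-c\|^2-1\bigr)=\|y-\lambda c\|^2-\lambda^2\|c\|^2.
\]
Hence
\[
0\in\overline B(\lambda c;\lambda\|c\|)\subset\overline B(0;d)\cup\overline B(c;1)\subset S,
\]
and $\lambda\|c\|=g(s)\geq g(\sin\alpha)$.
\end{proof}

\section{The lower bound in the plane}\label{sec:plane}

In this section, $S\in\mathcal S_2(\alpha)$, $0\leq\alpha<\pi/6$, and $e(t)=(\cos t,\sin t)$. For $\alpha=0$, the next lemma is a variant of \cite[Lemma~3.2]{NTplane}.

\begin{lemma}\label{lem:arc}
Let $p\in\bdry S$, and let $J\subset\mathbb R$ be an open interval such that $e(J)$ is disjoint from $N(p)$ and contains an inner normal at $p$. Then the length $|J|$ is at most $\pi-2\alpha$.
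\end{lemma}

\begin{proof}
After enlarging $J$, we may assume that its endpoints correspond to vectors $\nu,\nu'\in N(p)$. Let $e(t_0)$, $t_0\in J$, be an inner normal. If $|J|>\pi$, then $J$ contains an interval $[t-\pi/2,t+\pi/2]$ containing $t_0$, and $v=e(t)$ contradicts Lemma~\ref{lem:normals}(i). Thus $|J|\leq\pi$, and \eqref{eq:axis} gives
\[
2\cos(|J|/2)=\|\nu+\nu'\|\geq-\langle\nu+\nu',w\rangle\geq2\sin\alpha.\qedhere
\]
\end{proof}

For $p\in\bdry S$ and $0<\|y-p\|<2$, define
\[
I_p(y)=\{\nu\in\mathbb S^1:y\in B(p+\nu;1)\}.
\]
This is the open arc centered at the direction of $y-p$ with half-length $\pi/2-\arcsin(\|y-p\|/2)$. It has two properties that follow at once from the definition.
\begin{enumerate}
\item[(a)] If $y\in\bdry S$, or if $y\in S$ and $R_{\max}(S,y)<1$, then $I_p(y)\cap N(p)=\emptyset$.
\item[(b)] If $p$ and $y$ lie on a circle of radius less than $1$, then $I_p(y)$ contains the unit vector pointing from $p$ to the center of that circle.
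\end{enumerate}
For $0<\rho<1$, we shall also use the function $H_\rho(t)=\arcsin(\rho\sin t)$ on $[0,\pi]$. It is concave and satisfies $H_\rho'<1$, since
\[
H_\rho'(t)=\frac{\rho\cos t}{(1-\rho^2\sin^2t)^{1/2}},
\qquad
H_\rho''(t)=-\frac{\rho(1-\rho^2)\sin t}{(1-\rho^2\sin^2t)^{3/2}}.
\]

Fix $d$ with $2\sin\alpha<d\leq\delta_\alpha$, and set
\[
\ell=\sqrt3\,\delta_\alpha=\sqrt3\sin\alpha+\cos\alpha,
\qquad
\varphi=\Phi_2(\alpha,d)=\Bigl(\bigl(\ell-\tfrac{\sqrt3}2d\bigr)^2+\tfrac14d^2\Bigr)^{1/2}.
\]
As $d$ increases from $2\sin\alpha$ to $\delta_\alpha$, the number $\varphi$ decreases strictly from $1$ to $\delta_\alpha$. Hence
\begin{equation}\label{eq:phi}
d\leq\delta_\alpha\leq\varphi<1.
\end{equation}
Put $\omega=\arcsin(d/(2\varphi))\in(0,\pi/6]$. Then $\varphi\cos\omega=\ell-\sqrt3\,d/2$, and therefore
\begin{equation}\label{eq:omega}
\varphi\sin\Bigl(\omega+\frac\pi6\Bigr)=\frac\ell2=\sin\Bigl(\alpha+\frac\pi6\Bigr).
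\end{equation}

\begin{theorem}\label{thm:plane}
If $x\in S$ has depth $d$, then $R_{\max}(S,x)\geq\varphi$. If equality holds, then $\bdry S$ contains the vertices of an equilateral triangle of side $\ell$, and $x$ lies on the segment joining one of them to the center of the triangle.
\end{theorem}

\begin{proof}
Assume that $R_{\max}(S,x)\leq\varphi$. We show that equality holds and that the triangle exists. Choose coordinates in which $x=(d,0)$ and $p=(0,0)$ belongs to $\bdry S$.

\emph{Step 1: two further boundary points.} The closed discs whose boundaries pass through $p$ and $x$ are
\[
D(s)=\{y:\|y\|^2-dy_1\leq2sy_2\},\qquad s\in\mathbb R,
\]
where $D(s)$ has center $(d/2,s)$. We have $D(0)\subset\overline B(x;d)\subset S$. Since $R_{\max}(S,x)\leq\varphi$ and $S$ is closed, there is a largest $s_+\geq0$ with $D_+:=D(s_+)\subset S$, and the radius $\rho_+$ of $D_+$ is at most $\varphi$.

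Take $s_k\downarrow s_+$ with $s_k>s_+$, and points $y^k\in D(s_k)\setminus S$. Then
\begin{equation}\label{eq:pencil}
2s_+y^k_2<\|y^k\|^2-dy^k_1\leq2s_ky^k_2,
\end{equation}
so $y^k_2>0$. Along a subsequence, $y^k$ converges to a point $q_+\in\bdry D_+\cap\bdry S$. Clearly $q_+\neq x$. Suppose that $q_+=p$, and let $e(t_0)$ be the direction of the center of $D_+$, which is an inner normal at $p$. Dividing \eqref{eq:pencil} by $\|y^k\|$, we find that $y^k/\|y^k\|\to e(t_0+\pi/2)$. By \eqref{eq:tangent}, $e(t)\notin N(p)$ for $t_0<t<t_0+\pi$. By (a) and (b) with $y=x$, the same is true for $t$ near $t_0$. This contradicts Lemma~\ref{lem:arc}. Hence $q_+$ lies in the open upper half-plane.

In the same way we obtain a disc $D_-\subset S$ of radius $\rho_-\leq\varphi$, centered in the closed lower half-plane, whose boundary contains $p$, $x$, and a point $q_-\in\bdry S$ of the open lower half-plane. Write
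\[
q_\pm=\ell_\pm e(\pm t_\pm),\qquad \ell_\pm>0,\qquad 0<t_\pm<\pi.
\]
The triangle $pxq_\pm$ has angle $t_\pm$ at $p$ and angle $\omega_\pm=\arcsin(d/(2\rho_\pm))\geq\omega$ at $q_\pm$. In particular, $\omega+t_\pm<\pi$. Since $\|x-q_\pm\|\geq d=\|x-p\|$, we have
\begin{equation}\label{eq:tomega}
\omega_\pm\leq t_\pm.
\end{equation}
By the law of sines,
\begin{equation}\label{eq:sides}
\ell_\pm=2\rho_\pm\sin(\omega_\pm+t_\pm)
=d\cos t_\pm+\sqrt{4\rho_\pm^2-d^2}\,\sin t_\pm
\leq2\varphi\sin(\omega+t_\pm),
\end{equation}
with equality only if $\rho_\pm=\varphi$.

\emph{Step 2: the angle at $p$.} Put $\tau=(t_++t_-)/2$. By (b), the arc $I_p(x)$ meets both $I_p(q_+)$ and $I_p(q_-)$. As these arcs are shorter than a half-circle, the corresponding intervals of angles, centered at $0$, $t_+$, and $-t_-$, overlap. Their union is an interval of length at least
\[
\pi+2\tau-\arcsin(\ell_+/2)-\arcsin(\ell_-/2).
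\]
The three arcs avoid $N(p)$ by (a), and $I_p(x)$ contains the inner normal $e(0)$. Lemma~\ref{lem:arc}, \eqref{eq:sides}, and concavity now give
\[
2\tau+2\alpha\leq H_\varphi(\omega+t_+)+H_\varphi(\omega+t_-)\leq2H_\varphi(\omega+\tau).
\]
The function $t\mapsto H_\varphi(\omega+t)-t$ is strictly decreasing, and by \eqref{eq:omega} its value at $\pi/6$ is $\alpha$. Thus $\tau\leq\pi/6$. Using \eqref{eq:sides} and \eqref{eq:omega} again, we obtain
\begin{equation}\label{eq:upper}
\ell_++\ell_-\leq4\varphi\sin(\omega+\tau)\cos\frac{t_+-t_-}2\leq2\ell.
\end{equation}
Equality throughout requires $\rho_+=\rho_-=\varphi$ and $t_+=t_-=\pi/6$.

\emph{Step 3: the circumradius.} The triangle $pq_+q_-$ has angle $2\tau\in(0,\pi/3]$ at $p$. Let $\theta_\pm$ be its angle at $q_\pm$, and let $\rho$ be its circumradius, so that $\ell_\pm=2\rho\sin\theta_\mp$. The points $q_\mp$ and $x$ lie on the same side of the line $pq_\pm$, and $q_\mp\notin\inte D_\pm$. The inscribed angle theorem therefore gives
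\[
\theta_\mp\leq\pi-(\omega_\pm+t_\pm).
\]
On the other hand, by \eqref{eq:tomega},
\[
\theta_-+\theta_+=\pi-2\tau\geq4\tau\geq(\omega_++t_+)+(\omega_-+t_-).
\]
For at least one choice of sign we thus have $\theta_\mp\geq\omega_\pm+t_\pm$, and hence $\sin\theta_\mp\geq\sin(\omega_\pm+t_\pm)$. Comparison with \eqref{eq:sides} yields $\rho\leq\rho_\pm<1$ for that sign.

\emph{Step 4: the larger of the other two angles.} By symmetry, assume that $\theta:=\theta_-\geq\theta_+$, so that $\theta\geq\pi/2-\tau$. Since $\rho<1$, the arcs $I_{q_-}(p)$ and $I_{q_-}(q_+)$ meet, by (b). They avoid $N(q_-)$, and the first contains the inner normal at $q_-$ defined by $D_-$. Their centers are at angle $\theta$, and their half-lengths are $\pi/2-H_\rho(\theta_+)$ and $\pi/2-H_\rho(2\tau)$. By Lemma~\ref{lem:arc} and concavity,
\[
\theta+2\alpha\leq H_\rho(\theta_+)+H_\rho(2\tau)\leq2H_\rho\Bigl(\frac{\pi-\theta}2\Bigr).
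\]
It follows that $\sin(\theta/2+\alpha)\leq\rho\cos(\theta/2)$, that is,
\begin{equation}\label{eq:rho}
\rho\geq\sin\alpha+\cos\alpha\tan\frac\theta2.
\end{equation}
Since $\rho<1\leq\sin\alpha+\cos\alpha$, this forces $\theta<\pi/2$. The function
\[
\Psi(t)=\Bigl(\sin\alpha+\cos\alpha\tan\frac t2\Bigr)\sin(t+\tau)
\]
increases on $[\pi/2-\tau,\pi/2]$, because $\alpha<\pi/6$, $\tau\leq\pi/6$, and
\[
\frac{\Psi'(t)}{\Psi(t)}=\frac{\cos\alpha}{\sin(t+\alpha)+\sin\alpha}+\cot(t+\tau)
\geq\frac{\cos\alpha}{1+\sin\alpha}-\tan\tau>0.
\]
Using \eqref{eq:rho} and $\tan(\pi/4-\tau/2)=(1-\sin\tau)/\cos\tau$, we conclude that
\begin{align*}
\ell_++\ell_-&=2\rho\bigl(\sin\theta+\sin(\theta+2\tau)\bigr)=4\rho\cos\tau\sin(\theta+\tau)\\
&\geq4\cos\tau\,\Psi(\pi/2-\tau)=4\bigl(\sin\alpha\cos\tau+\cos\alpha\,(1-\sin\tau)\bigr)\\
&\geq2\sqrt3\sin\alpha+2\cos\alpha=2\ell.
\end{align*}
Thus equality holds throughout \eqref{eq:upper}. Hence $\rho_\pm=\varphi$, which gives $R_{\max}(S,x)=\varphi$. Moreover, $t_\pm=\pi/6$ and $\ell_\pm=\ell$, so $pq_+q_-$ is equilateral with center $(\delta_\alpha,0)$.
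\end{proof}

\section{The star-shaped construction and its covering radius}\label{sec:star}

Let $0<h\leq1/2$. Given a nonempty compact set $\mathcal N\subset\mathbb S^{n-1}$, put
\[
\mu(y)=\max_{m\in\mathcal N}\langle m,y\rangle,\qquad
K=\{y:\mu(y)\leq h\},\qquad
\mathcal U=\{u\in\mathbb S^{n-1}:\mu(u)=h\}.
\]
We call $\mathcal N$ \emph{$h$-admissible} if $K=\co\mathcal U$. In that case $\overline B(0;h)\subset K\subset\overline B(0;1)$, and so
\begin{equation}\label{eq:support}
\mu(w)\geq h\quad(w\in\mathbb S^{n-1}),
\qquad
\max_{u\in\mathcal U}\langle z,u\rangle\geq h\|z\|\quad(z\in\mathbb R^n).
\end{equation}
The facet normals of the simplices used in \cite{Nour} are admissible, but they only reach $h\leq1/n$. We need the whole range $h\leq1/2$.

\begin{lemma}\label{lem:admissible}
There is an $h$-admissible set if $n=2$ and $h=1/2$, and also if $n\geq3$ and $0<h\leq1/2$.
\end{lemma}

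\begin{proof}
For $n=2$, take the outer unit normals of an equilateral triangle inscribed in $\mathbb S^1$. Then $\mathcal U$ is its set of vertices.

For $n\geq3$, write $\mathbb R^n=\mathbb R^{n-2}\times\mathbb R\times\mathbb R$, choose $a>1$ with $1+a^2+a^{-2}=h^{-2}$, and let
\begin{equation}\label{eq:N}
\mathcal N=\bigl\{h(a\xi,\pm a^{-1},1),\ h(a^{-1}\xi,\pm a,-1):\xi\in\mathbb S^{n-3}\bigr\}.
\end{equation}
Every point of $\mathbb R^n$ has the form $(s\xi,\pm t,z)$ with $\xi\in\mathbb S^{n-3}$ and $s,t\geq0$. Such a point belongs to $K$ exactly when
\[
as+a^{-1}t+z\leq1\quad\text{and}\quad a^{-1}s+at-z\leq1.
\]
Together with $s\geq0$ and $t\geq0$, these inequalities define the tetrahedron in $(s,t,z)$-space with vertices
\[
(0,0,\pm1),\qquad
\Bigl(\frac{2a}{1+a^2},0,\frac{1-a^2}{1+a^2}\Bigr),\qquad
\Bigl(0,\frac{2a}{1+a^2},\frac{a^2-1}{1+a^2}\Bigr).
\]
Each vertex has norm one and gives equality in at least one of the two inequalities, so it corresponds to a point of $\mathcal U$. Hence $K\subset\co\mathcal U$. The reverse inclusion is clear.
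\end{proof}

Now let $0\leq\alpha<\pi/6$ and $2\sin\alpha<d\leq\delta_\alpha$, with $d=\delta_\alpha$ if $n=2$. Define
\[
\kappa=\sqrt{1-2d\sin\alpha+d^2}=\sqrt{(d-\sin\alpha)^2+\cos^2\alpha},
\qquad
h=\frac{d-\sin\alpha}\kappa.
\]
Then $0<h\leq1/2$, and $h=1/2$ when $d=\delta_\alpha$. With $\mathcal N$ the $h$-admissible set of Lemma~\ref{lem:admissible}, put
\[
\Sigma=\Sigma(\alpha,d)=\overline B(0;d)\cup\bigcup_{m\in\mathcal N}\overline B(\kappa m;1).
\]

\begin{lemma}\label{lem:star}
The set $\Sigma$ is compact, is star-shaped with respect to the origin, and belongs to $\mathcal S_n(\alpha)$. The origin has depth $d$, and $d\,\mathcal U\subset\bdry\Sigma$.
\end{lemma}

\begin{proof}
For $w\in\mathbb S^{n-1}$ and $t\geq0$, the point $tw$ belongs to one of the balls $\overline B(\kappa m;1)$ if and only if
\begin{equation}\label{eq:quadratic}
t^2-2t\kappa\mu(w)+\kappa^2-1\leq0.
\end{equation}
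At $t=d$, the left-hand side equals $2d\kappa(h-\mu(w))$, which is nonpositive by \eqref{eq:support}. Therefore
\[
\Sigma=\{tw:w\in\mathbb S^{n-1},\ 0\leq t\leq f(w)\},
\]
where $f(w)$ is the larger root in \eqref{eq:quadratic}:
\[
f(w)=\kappa\mu(w)+\sqrt{\kappa^2(\mu(w)^2-h^2)+\sin^2\alpha}.
\]
The function $f$ is continuous, $f\geq d$, and $f=d$ on $\mathcal U$. Thus $\Sigma$ is compact and star-shaped, and its boundary consists of the points $f(w)w$. Each of them satisfies \eqref{eq:quadratic} and so belongs to a unit ball contained in $\Sigma$. This proves everything except the cone condition.

Let $y\neq0$ lie on the boundary of $\overline B(\kappa m;1)$, and put $\nu=\kappa m-y$. From $\kappa^2=\|y+\nu\|^2$ we get
\begin{equation}\label{eq:angle}
-\Bigl\langle\nu,\frac y{\|y\|}\Bigr\rangle=\sin\alpha+\frac{(\|y\|-d)(\|y\|+d-2\sin\alpha)}{2\|y\|}.
\end{equation}
So the angle between $\nu$ and $y$ is at least $\pi/2+\alpha$ when $\|y\|\geq d$.

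Let $p\in\bdry\Sigma$, and let $v$ be a unit vector making an angle smaller than $\alpha$ with $p$. For $t\geq0$, the point $p+tv$ also makes an angle smaller than $\alpha$ with $v$, and its norm exceeds $d$ if $t>0$. Suppose that $p+tv\in\overline B(\kappa m;1)$ for some $t>0$ and $m\in\mathcal N$. As $p$ is not interior to this ball, the ray enters it at a point $y=p+t'v$, $t'\geq0$, of its boundary, where $\langle\kappa m-y,v\rangle\geq0$. But $\kappa m-y$ makes an angle at least $\pi/2+\alpha$ with $y$, hence an obtuse angle with $v$. This contradiction shows that $p+tv\notin\Sigma$ for all $t>0$.
\end{proof}

The next argument is that of \cite[Theorem~2.3]{Nour}. We state it for a general set, as this will be needed in Section~\ref{sec:single}.

\begin{lemma}\label{lem:center}
If a closed set $S$ satisfies $0\in S$ and $d\,\mathcal U\subset\bdry S$, then
\[
R_{\max}(S,0)\leq\frac d{2h}=\frac{d\sqrt{1-2d\sin\alpha+d^2}}{2(d-\sin\alpha)}.
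\]
\end{lemma}

\begin{proof}
Let $0\in\overline B(z;T)\subset S$, and put $t=\|z\|$ and $M=d/(2h)$. No point of $d\,\mathcal U$ lies in $B(z;T)$, so \eqref{eq:support} gives
\[
t^2\leq T^2\leq d^2+t^2-2dht.
\]
Hence $t\leq M$. The right-hand side is convex in $t$, with values $d^2$ at $t=0$ and $M^2$ at $t=M$. Since $h\leq1/2$, we have $d\leq M$, and so $T\leq M$.
\end{proof}

In the plane, the extremal points of depth less than $\delta_\alpha$ lie away from the center.

\begin{lemma}\label{lem:offcenter}
Let $n=2$ and $\Sigma=\Sigma(\alpha,\delta_\alpha)$. For every $d\in(2\sin\alpha,\delta_\alpha]$, there is a point $x\in\Sigma$ of depth $d$ with $R_{\max}(\Sigma,x)\leq\Phi_2(\alpha,d)$.
\end{lemma}

\begin{proof}
Write $\varphi=\Phi_2(\alpha,d)$ and $\delta_\alpha\mathcal U=\{p_0,p_1,p_2\}$. These boundary points form an equilateral triangle of side $\sqrt3\,\delta_\alpha$. Let $x$ be the point of $[0,p_0]$ with $\|x-p_0\|=d$. Since $\overline B(x;d)\subset\overline B(0;\delta_\alpha)$, its depth is $d$. By the law of cosines, $\|x-p_1\|=\|x-p_2\|=\varphi$.

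Let $z_{ij}=z_{ji}$ be the circumcenter of the triangle $xp_ip_j$. In each of these three triangles, a side of length $\varphi$ is opposite an angle in $[\pi/6,\pi/3]$. The three circumradii are therefore at most $\varphi$. Also $\|p_i\|=\delta_\alpha\leq\varphi$ by \eqref{eq:phi}. Thus
\[
V_i:=\co\{0,z_{ij},z_{ik}\}\subset\overline B(p_i;\varphi)
\qquad\text{for }\{i,j,k\}=\{0,1,2\}.
\]
Suppose that $x\in\overline B(z;T)\subset\Sigma$. Then $\|z-x\|\leq T\leq\|z-p_i\|$ for every $i$. Because $x$ is interior to $\co\{p_0,p_1,p_2\}$, the three inequalities $\|z-x\|\leq\|z-p_i\|$ define the triangle $\co\{z_{01},z_{02},z_{12}\}$, which is covered by $V_0\cup V_1\cup V_2$. Hence $z\in V_i$ for some $i$, and $T\leq\|z-p_i\|\leq\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
The inequality follows from Theorems~\ref{thm:lower} and~\ref{thm:plane}. It remains to exhibit, for each $d$, a point of depth $d$ whose covering radius is at most $\Phi_n(\alpha,d)$.

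If $d\geq1$, take the center of a ball of radius $d$. If $d\leq\min\{1,2\sin\alpha\}$, take a point of depth $d$ in a unit ball. This settles the case $\alpha\geq\pi/6$, so let $\alpha<\pi/6$.

If $2\sin\alpha<d\leq\delta_\alpha$, use the origin of $\Sigma(\alpha,d)$ and Lemmas~\ref{lem:star} and~\ref{lem:center} when $n\geq3$, and use Lemma~\ref{lem:offcenter} when $n=2$. If $\delta_\alpha<d<1$, choose $\beta\in(\alpha,\pi/6)$ with $\delta_\beta=d$. The set $\Sigma(\beta,\delta_\beta)$ belongs to $\mathcal S_n(\beta)\subset\mathcal S_n(\alpha)$ and has $h=1/2$. Its origin has depth $d$ and, by Lemma~\ref{lem:center}, covering radius at most $d$.
\end{proof}

\section{A compact set with optimal radius \texorpdfstring{$r/2$}{r/2}}\label{sec:single}

For $n\geq3$ and $\alpha=0$, the infimum of $\Phi_n(0,\cdot)$ is $1/2$ and is not attained. An extremal set must therefore contain nearly extremal points at arbitrarily small depths. The sets $\Sigma(0,d)$ have diameter at least $2$, so infinitely many translates must overlap if they stay in a bounded region. We can nevertheless keep their critical parts apart, because all their unit balls are tangent to one line.

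Let $n\geq3$, and write points as $y=(y',y_n)\in\mathbb R^{n-1}\times\mathbb R$.

\begin{lemma}\label{lem:axis}
Let $0<d\leq1/\sqrt3$. Every $y\in\Sigma(0,d)$ satisfies
\[
|y_n|\leq d+\sqrt{2\|y'\|}.
\]
\end{lemma}

\begin{proof}
This is clear on $\overline B(0;d)$. For $\alpha=0$, we have $\kappa h=d$ and $h^{-2}=1+d^{-2}$, so the parameter $a$ in \eqref{eq:N} satisfies
\begin{equation}\label{eq:ad}
d^2(a^2+a^{-2})=1.
\end{equation}
Each center $c=\kappa m$ therefore has $\|c'\|=1$ and $|c_n|=d$. For $y\in\overline B(c;1)$,
\[
(y_n-c_n)^2\leq1-\|y'-c'\|^2\leq2\langle y',c'\rangle\leq2\|y'\|.\qedhere
\]
\end{proof}

For $k\geq1$, put
\[
s_k=2^{-k},\qquad d_k=\frac{s_k^2}{64},\qquad x_k=(0,s_k)\in\mathbb R^{n-1}\times\mathbb R,\qquad E_k=x_k+\Sigma(0,d_k),
\]
and define
\[
E=\cl\bigcup_{k\geq1}E_k.
\]

\begin{theorem}\label{thm:single}
The set $E$ is compact and connected and satisfies the interior unit-sphere condition. Moreover,
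\[
R_{\max}(E,x_k)=\tfrac12\sqrt{1+d_k^2}\qquad(k\geq1).
\]
\end{theorem}

\begin{proof}
The set $E$ is closed and bounded. Let $p\in\bdry E$. For each $j\geq1$, choose within distance $1/j$ of $p$ a point of some $E_{k_j}$ and a point outside $E$. The segment joining them contains a point of $\bdry E_{k_j}$, and this point belongs to a closed unit ball contained in $E_{k_j}$. A subsequence of these balls converges to a closed unit ball that contains $p$ and lies in $E$. This proves the sphere condition.

Fix $\xi\in\mathbb S^{n-3}$, and let $a_k>1$ be the parameter associated with $d_k$ by \eqref{eq:ad}. Then $d_ka_k\geq1/\sqrt2$, and $E_k$ contains the unit ball centered at $(d_ka_k\xi,\,d_k/a_k,\,s_k+d_k)$. The squared distance from this center to $(\xi,0,0)$ is
\[
2-2d_ka_k+(s_k+d_k)^2\leq2-\sqrt2+\Bigl(\frac12+\frac1{256}\Bigr)^2<1.
\]
The connected sets $E_k$ thus have a common point, and $E$ is connected.

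We claim that $B(x_k;2d_k)\cap E_l=\emptyset$ for $l\neq k$. A point $y$ of this intersection would satisfy $\|y'\|<2d_k$ and $|y_n-s_k|<2d_k$. With $s=\max\{s_k,s_l\}$, Lemma~\ref{lem:axis} would then give
\[
\frac s2\leq|s_k-s_l|\leq2d_k+d_l+2\sqrt{d_k}\leq\frac{3s}{64}+\frac s4,
\]
which is impossible. Hence $E$ and $E_k$ coincide in the open ball $B(x_k;2d_k)$. In particular, $x_k$ has depth $d_k$ in $E$, and the boundary points of $E_k$ at distance $d_k$ from $x_k$ remain boundary points of $E$. Lemma~\ref{lem:center}, applied to $E-x_k$, gives $R_{\max}(E,x_k)\leq\frac12\sqrt{1+d_k^2}$. Theorem~\ref{thm:lower} gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $\inf_{d\geq0}\Phi_n(\alpha,d)=\Lambda_n(\alpha)$, and that this infimum is attained unless $n\geq3$ and $\alpha=0$. This is clear for $\alpha\geq\pi/6$. For $\alpha<\pi/6$, we have $\Phi_n(\alpha,\delta_\alpha)=\delta_\alpha<1$, so it suffices to consider $2\sin\alpha<d\leq\delta_\alpha$. If $n=2$, the function decreases on this interval, and its minimum is $\delta_\alpha$.

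If $n\geq3$, put $u=d-\sin\alpha\in(\sin\alpha,\cos\alpha/\sqrt3\,]$. Then
\[
\Phi_n(\alpha,d)=\frac12\Bigl(1+\frac{\sin\alpha}u\Bigr)\sqrt{u^2+\cos^2\alpha},
\]
and the logarithmic derivative of this expression with respect to $u$ is
\[
\frac{u^3-\sin\alpha\cos^2\alpha}{u(u+\sin\alpha)(u^2+\cos^2\alpha)}.
\]
For $\alpha=0$, the infimum is $1/2=\Lambda_n(0)$. For $\alpha>0$, the critical point $u_*=(\sin\alpha\cos^2\alpha)^{1/3}$ exceeds $\sin\alpha$, and it is smaller than $\cos\alpha/\sqrt3$ exactly when $\alpha<\alpha_*$. In that case the minimum is attained at $u_*$ and equals
\[
\frac{\cos\alpha}2\bigl(1+\tan^{2/3}\alpha\bigr)^{3/2}=\frac12\bigl(\sin^{2/3}\alpha+\cos^{2/3}\alpha\bigr)^{3/2}.
\]
For $\alpha\geq\alpha_*$, the minimum is attained at $d=\delta_\alpha$ and equals $\delta_\alpha$.

By Theorem~\ref{thm:pointwise}, every point of every $S\in\mathcal S_n(\alpha)$ has covering radius at least $\Lambda_n(\alpha)$, so $S=S_{\Lambda_n(\alpha)}$. When the infimum over $d$ is attained, the same theorem provides a compact star-shaped set with a point of covering radius exactly $\Lambda_n(\alpha)$. In the remaining case, $n\geq3$ and $\alpha=0$, the set $E$ of Theorem~\ref{thm:single} is as required, since $R_{\max}(E,x_k)\to1/2$.
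\end{proof}

\begin{remark}\label{rem:lipschitz}
Say that $S$ is \emph{$L$-Lipschitz} if, near each boundary point and in suitable orthonormal coordinates, it is the region below the graph of an $L$-Lipschitz function. Such a set satisfies the exterior cone condition with $\alpha=\arccot L$. If it also satisfies the interior $r$-sphere condition, it is therefore a union of closed balls of radius $\Lambda_n(\arccot L)r$. In particular, $S=S_r$ whenever $L\leq\sqrt3$.

This radius is optimal for every $L$. For $L\leq\sqrt3$, consider a ball. For $L>\sqrt3$, take $\arccot L<\alpha<\pi/6$ and let $p\in\bdry\Sigma(\alpha,d)$. The roots in \eqref{eq:quadratic} differ by at least $2\sin\alpha$, so near $p$ the set $\Sigma(\alpha,d)$ coincides with the union of the balls $\overline B(\kappa m;1)$. By \eqref{eq:angle}, each of these balls that meets a sufficiently small neighborhood of $p$ is there the region below an $L$-Lipschitz graph over $p^\perp$. A supremum of $L$-Lipschitz functions is $L$-Lipschitz, so $\Sigma(\alpha,d)$ is $L$-Lipschitz. Optimality follows by letting $\alpha\downarrow\arccot L$, since $\Lambda_n$ is continuous.

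Thus the threshold $\sqrt3$ is sharp in every dimension. Moreover, $\Lambda_n(\alpha)\to1/2$ as $\alpha\downarrow0$ when $n\geq3$, so in these dimensions the strong version of the conjecture fails even for compact star-shaped Lipschitz sets.
\end{remark}

\end{document}
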